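\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title[Optimal $L^2$ bounds on marginals]{Optimal $L^2$ bounds on the marginals of particle systems with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

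\begin{document}

\begin{abstract}
We study the marginals $f_{k,N}$ of $N$ exchangeable Brownian particles on $\T^d$ with a singular mean-field interaction $K$, without assuming chaos. B\'ejar-L\'opez, Blaustein, Jabin and Soler proved that $\|f_{k,N}(t)\|_{L^2}\le Ck^{\alpha k}$, with $\alpha>d/4$, uniformly in $t$ and $N$, for $K\in W^{-\frac2{d+2},d+2}$. Keeping their condition on the attractive part of $K$, we obtain the optimal growth $CR^k$ for every $K\in H^{-1}$ and at every temperature. This bound is propagated if it holds initially, and it holds at positive times for arbitrary initial data. In their class of kernels, enlarged by $L^{d,\infty}$, super-exponential growth is propagated with no loss in the exponent. Two counterexamples show that $H^{-1}$ cannot be replaced by $W^{-1,q}$ for any $q<2$, and that the propagation of super-exponential growth does not extend to $H^{-1}$.
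\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns bounds, uniform in time and in the number $N$ of particles, for the system
\begin{equation}\label{system}
\dd X_i=\frac1N\sum_{j\ne i}K(X_i-X_j)\dd t+\sqrt{2\sigma}\dd B_i,\qquad 1\le i\le N.
\end{equation}
The positions lie in $\T^d=(\R/\Z)^d$ with $d\ge2$, the $B_i$ are independent Brownian motions, and $\sigma>0$ is the temperature. A torus of another size reduces to this one by a dilation. The joint density solves the Liouville equation
\begin{equation}\label{liouville}
\partial_tf_N+\frac1N\sum_{i\ne j}\Div_{x_i}\big(K(x_i-x_j)f_N\big)=\sigma\sum_{i=1}^N\Delta_{x_i}f_N .
\end{equation}
The initial density $f_N^0$ is symmetric in $(x_1,\dots,x_N)$, and the objects of interest are the marginals
\[
f_{k,N}(t,x_1,\dots,x_k)=\int_{\T^{d(N-k)}}f_N(t,x_1,\dots,x_N)\dd x_{k+1}\cdots\dd x_N .
\]

Most of the literature deals with nearly independent particles, and compares $f_{k,N}$ with a tensor power of the mean-field solution. For singular kernels this is done by relative entropy \cite{JW} or modulated energy \cite{Se}; see \cite{GLM,CRT} for estimates that are uniform in time. Another approach works directly on the BBGKY hierarchy and uses the diffusion to control the coupling between its levels \cite{La,HR,BJS}. In $L^2$, and for unbounded kernels, this approach often gives only a short time interval. Such is the case for $W^{-1,\infty}$ kernels in the work of Wang \cite{Wa}, and for $L^2$ kernels in that of Duerinckx and Jabin \cite{DJ}.

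Less is known far from chaos. B\'ejar-L\'opez, Blaustein, Jabin and Soler \cite{BBJS} proved two estimates, both uniform in $t$ and $N$. The first \cite[Theorem 2.1]{BBJS} concerns $K\in W^{-\frac2{d+2},d+2}$, under condition \eqref{H} below:
\begin{equation}\label{old}
\|f^0_{k,N}\|_{L^2}\le Ck^{\beta k}\quad\Longrightarrow\quad\|f_{k,N}(t)\|_{L^2}\le C_\alpha k^{\alpha k}\quad\text{for }\alpha>\max(\beta,d/4).
\end{equation}
The second \cite[Theorem 2.2]{BBJS} propagates a bound on $\sum_kR^{-2k}\|f_{k,N}\|_{L^2}^2$ for divergence-free $K\in H^{-1}$, in the high-temperature regime $\sigma\ge R\|K\|_{H^{-1}}$. More recently, Kinzebulatov \cite{Ki} obtained two-sided bounds on the marginal heat kernels, for fixed $k$ and uniformly in large $N$, for the attractive logarithmic gas in $\R^d$, $d\ge3$. That attractive singularity is not covered here.

The kernels in \eqref{old} and in \cite{Ki} are critical for the diffusive scaling, whereas $H^{-1}$ is supercritical. We show that exponential bounds nevertheless hold on all of $H^{-1}$, at every temperature, and that the dynamics creates them from arbitrary data. We also remove the threshold $d/4$ from \eqref{old}. One would then expect \eqref{old} itself to hold on $H^{-1}$, and we prove that it does not.

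The results are stated in Section \ref{sec:main}. Section \ref{sec:L2} proves the estimates and Section \ref{sec:fail} constructs the counterexamples. Appendix \ref{app:nash} proves a Nash inequality for symmetric densities, and Appendix \ref{app:split} a decomposition of the kernel.

\section{Main results}\label{sec:main}

For $0\le\theta\le1$, the space $W^{-\theta,q}(\T^d)$ consists of the vector fields $K=c+\Div\phi$, where $c$ is constant and $\phi$ is a matrix field in $W^{1-\theta,q}$. We write $H^{-\theta}=W^{-\theta,2}$, and $\|\cdot\|_q$ for the $L^q$ norm. Our standing assumption is
\begin{equation}\label{H}
K=K_-+K_+\in H^{-1},\qquad(\Div K_-)_-\in L^\infty,\qquad K_+\in L^q\ \text{ for some }q\ge d,\ q>2.
\end{equation}
The conditions on $K_\pm$ are those of \cite{BBJS}. Examples are all divergence-free kernels in $H^{-1}$, and the repulsive Coulomb kernel in dimensions $2$ and $3$.

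Initial data are symmetric probability densities $f_N^0\in L^2(\T^{dN})$. Let $\rho_\eps$ be a nonnegative compactly supported mollifier, and let $f_N^\eps$ solve \eqref{liouville} with kernel $\rho_\eps\star K$. By a \emph{solution} we mean any weak-$*$ limit point of $f_N^\eps$ in $L^\infty_{loc}(\R_+,L^2)$ as $\eps\to0$. Under \eqref{H} these are the weak solutions constructed in \cite[Appendix C]{BBJS}. Uniqueness plays no role below. For $R>0$ and $\beta\ge0$, set
\[
\cE_{R,\beta}(f_N)=\sum_{k=1}^N\frac{\|f_{k,N}\|_2^2}{R^{2k}(k!)^{2\beta}},\qquad\cE_R=\cE_{R,0}.
\]
Constants may depend on $d$, $\sigma$ and $K$, but never on $N$, $k$, $t$ or $f_N^0$.

\begin{theorem}\label{th:1}
Assume \eqref{H} and let $\sigma>0$. There are $R_*$, a constant $c_d$ depending only on $d$, and for each $R\ge R_*$ a constant $C_R$, such that every solution satisfies
\begin{align}
\cE_R(f_N(t))&\le\max\big(C_R,\cE_R(f_N^0)\big)&&\text{for }t\ge0,\label{propagation}\\
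\cE_R(f_N(t))&\le C_R&&\text{for }t\ge c_d\,\sigma^{-1}R^{-4/d}.\label{creation}
\end{align}
If $\Div K=0$, then \eqref{propagation} holds for every $R>1$.
\end{theorem}

The last assertion removes the temperature condition from \cite[Theorem 2.2]{BBJS} and keeps the same $R$. The constant $C_R$ depends on how well $K$ is approximated by smooth kernels, and not only on its norm. Estimate \eqref{creation} says that for every $t_0>0$, \emph{whatever the initial data},
\[
\sup_{t\ge t_0}\ \sup_{N\ge k}\|f_{k,N}(t)\|_2\le C(t_0)\,\max\Big(R_*,\big(c_d/\sigma t_0\big)^{d/4}\Big)^k .
\]
Exponential growth in $k$ and the power $t_0^{-d/4}$ are both attained by independent particles with $K=0$.

Near $t=0$ the marginals can grow faster than exponentially, and the next result covers this case.

\begin{theorem}\label{th:2}
Assume \eqref{H}, let $\sigma,R,\beta>0$, and suppose that one of the following holds:
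\begin{enumerate}
\item[(i)] $K\in W^{-\frac2{d+2},d+2}+L^{d,\infty}$;
\item[(ii)] $K\in H^{-\theta}$ with $0\le\theta<1$, and $\beta\le\frac{1-\theta}{d+2\theta}$.
\end{enumerate}
Then every solution satisfies
\begin{equation}\label{super}
\cE_{R,\beta}(f_N(t))\le e^{-t}\,\cE_{R,\beta}(f_N^0)+C_{R,\beta}\qquad\text{for }t\ge0.
\end{equation}
In case (i) we also have $\|f_{k,N}(t)\|_2\le C^k(1+t^{-d/4})^k$ for all $t>0$ and all initial data.
\end{theorem}

Suppose that $\|f^0_{k,N}\|_2\le Ck^{\beta k}$. Taking $R$ slightly larger than $e^\beta$ in \eqref{super} gives $\|f_{k,N}(t)\|_2\le C_\lambda\lambda^kk^{\beta k}$ for every $\lambda>1$, with $C_\lambda$ now depending also on the initial constant. In particular \eqref{old} holds for all $\alpha>\beta$. Case (i) includes the planar Biot--Savart kernel, at any viscosity.

Our last result shows the limits of these two theorems.

\begin{theorem}\label{th:3}
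Let $d\ge2$ and $\sigma>0$. In each of the following cases there are a divergence-free kernel $K$ and initial data $(f_N^0)_N$ with the stated properties such that, for every choice of solutions,
\[
\sup_{N\ge5}\ \|f_{5,N}\|_{L^\infty((0,1),L^2)}=+\infty .
\]
\begin{enumerate}
\item[(a)] Given $1\le q<2$: $K\in W^{-1,q}$, and $\|f^0_{k,N}\|_2\le R^k$ for some $R$.
\item[(b)] Given $0\le\theta\le1$ and $1\le q<\infty$ with $\theta+2/q>1$: $K\in H^{-1}\cap W^{-\theta,q}$, and $\|f^0_{k,N}\|_2\le2k^{\beta k}$ for some $\beta$.
\end{enumerate}
\end{theorem}

By (a), the space $H^{-1}$ in \eqref{propagation} is optimal in the scale $W^{-1,q}$. By (b), implication \eqref{old} fails on $H^{-1}$, and even on $W^{-1,q}$ for every finite $q$, whatever $\alpha$ is allowed. For $d=2$, neither index of the space $W^{-1/2,4}$ in \eqref{old} can be improved. We do not know the exact threshold for $d\ge3$, nor whether \eqref{super} holds for small $\beta$ under \eqref{H} alone.

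\section{Uniform \texorpdfstring{$L^2$}{L2}-estimates}\label{sec:L2}

We argue on the mollified equation, whose solution is smooth and positive for $t>0$, and we drop the index $\eps$. Every decomposition of $K$ is mollified along with $K$, which increases none of the norms used below. The bounds pass to the limit by lower semicontinuity, and hold for every $t$ by weak continuity in time.

Write $f_k=f_{k,N}$ and $X^k=(x_1,\dots,x_k)$, and set
\[
E_k=\|f_k\|_2^2,\qquad I_k=\|\nabla_{x_1}f_k\|_2^2,\qquad\sfb_k[L](X^k)=\int_{\T^d}L(x_1-x_{k+1})f_{k+1}\dd x_{k+1},
\]
with $\sfb_0=\sfb_N=0$. Positivity gives $|\sfb_k[L]|\le\|L\|_\infty f_k$. Integrate \eqref{liouville} in $x_{k+1},\dots,x_N$, test against $f_k$ and use symmetry. With $\nu_k=1-k/N$, the result is
\begin{equation}\label{energy}
\frac1{2k}\frac{\dd E_k}{\dd t}+\sigma I_k=\frac{k-1}N\int K(x_1-x_2)\cdot f_k\nabla_{x_1}f_k+\nu_k\langle\nabla_{x_1}f_k,\sfb_k[K]\rangle .
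\end{equation}
As in \cite{BBJS}, we sum these identities with weights. Let $(w_k)_{k\ge1}$ be positive numbers such that, for some $m\ge0$,
\begin{equation}\label{weights}
r_k:=w_k/w_{k+1}\quad\text{satisfies}\quad r_{k+1}\le(1+m/k)\,r_k,
\end{equation}
and let
\[
\cE=\sum_{k=1}^N\frac{w_k}kE_k,\qquad\cD=\sum_{k=1}^Nw_kI_k .
\]

One can write $K$ as a smooth kernel plus a remainder that is small in $H^{-1}$, as in \cite{Wa}, and absorb the remainder in $\cD$. The difficulty is the smooth part, which is large. If it is divergence-free, it does not contribute to \eqref{energy} for tensorized densities. We show that for general symmetric densities most of this cancellation survives in the sum over $k$.

\subsection{A cancellation between consecutive marginals}

We use a classical fact about exchangeable variables; see \cite[Section 1]{Al}. If $\xi_1,\dots,\xi_n$ are exchangeable random vectors and $n\ge2$, then expanding $\EE|\sum\xi_i|^2\ge n^2|\EE\xi_1|^2$ gives
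\begin{equation}\label{cov}
\EE[\xi_1\cdot\xi_2]\ge|\EE\xi_1|^2-\frac{\EE|\xi_1|^2}{n-1}.
\end{equation}

\begin{lemma}\label{lem:cancel}
Assume \eqref{weights}. Let $(L_k)_{k\ge1}$ be smooth vector fields, let $L_0=0$, and set
\[
\lambda_k=\|L_k\|_\infty+\sqrt{r_k}\,\|L_k\|_2+k\|L_{k+1}-L_k\|_\infty+k\|L_k-L_{k-1}\|_\infty,\qquad\cS=\sum_{k=1}^N\frac{\lambda_k^2}kw_kE_k .
\]
Then every smooth positive symmetric probability density satisfies
\[
\cT:=\sum_{k=1}^{N-1}w_k\nu_k\langle\nabla_{x_1}f_k,\sfb_k[L_k]\rangle\le C_m\sqrt{\cD\,\cS}+\frac12\sum_{k=1}^N\|(\Div L_k)_-\|_\infty w_kE_k .
\]
\end{lemma}

The gain over the Cauchy--Schwarz inequality is the factor $1/k$ in $\cS$.

\begin{proof}
Put $V_k=\nu_kL_k$. Then $V_0=V_N=0$ and, for $1\le k<N$,
\begin{equation}\label{Vk}
\|V_k\|_\infty\le\nu_k\lambda_k,\qquad\|V_{k\pm1}-V_k\|_\infty\le\lambda_k/k .
\end{equation}
Define on $\T^{d(k+1)}$ the fields
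\[
\sfc_{k+1}=\frac1k\sum_{j=2}^{k+1}V_k(x_1-x_j)\,f_k\big((x_i)_{i\ne j}\big),\qquad\mathsf e_{k+1}=\sfb_{k+1}[V_k]-r_k\sfc_{k+1}.
\]
An integration by parts in $x_1$, and the symmetry of $\nabla_{x_1}f_{k+1}$ in $x_2,\dots,x_{k+1}$, give
\[
\langle\nabla_{x_1}f_k,\sfb_k[V_k]\rangle=-\langle\nabla_{x_1}f_{k+1},\sfc_{k+1}\rangle-\int(\Div V_k)(x_1-x_{k+1})f_kf_{k+1}.
\]
The last term, with its sign, is at most $\|(\Div L_k)_-\|_\infty E_k$. We use this identity in one copy of $\cT$. In a second copy we write $V_k=V_{k-1}+(V_k-V_{k-1})$ and shift the index. Adding the two and using \eqref{Vk}, we find
\begin{equation}\label{2T}
2\cT\le\sum_{k=1}^{N-1}w_{k+1}\langle\nabla_{x_1}f_{k+1},\mathsf e_{k+1}\rangle+\sqrt{\cD\,\cS}+\sum_{k=1}^N\|(\Div L_k)_-\|_\infty w_kE_k .
\end{equation}
It remains to estimate $\mathsf e_{k+1}$.

The square of $\sfc_{k+1}$ has $k$ diagonal terms and $k(k-1)$ off-diagonal terms. Integrating them gives
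\[
\|\sfc_{k+1}\|_2^2=\frac1k\|V_k\|_2^2E_k+\frac{k-1}k\|\sfb_{k-1}[V_k]\|_2^2 .
\]
For $k\le N-2$, apply \eqref{cov} to $\xi_j=V_k(x_1-x_j)$, $j>k$, under the law $f_N$ conditioned on $X^k$. Since $\nu_k^2/(N-k-1)\le2/N$, we get
\[
\langle\sfb_{k+1}[V_k],\sfc_{k+1}\rangle=\int f_k^2\;\EE[\xi_{k+1}\cdot\xi_{k+2}\,|\,X^k]\dd X^k\ge\|\sfb_k[V_k]\|_2^2-\frac{2\lambda_k^2}kE_k .
\]
The inequality between the two ends also holds for $k=N-1$: the left side is then zero, and the right side is nonpositive by \eqref{Vk}. We now expand $\|\mathsf e_{k+1}\|_2^2$ and collect the terms that contain $\sfb_k$:
\[
\sum_{k=1}^{N-1}w_{k+1}\|\mathsf e_{k+1}\|_2^2\le5\cS+\sum_{k=1}^{N-1}w_k\Big(\|\sfb_k[V_{k-1}]\|_2^2-2\|\sfb_k[V_k]\|_2^2+\frac{r_{k+1}}{r_k}\|\sfb_k[V_{k+1}]\|_2^2\Big).
\]
By \eqref{Vk},
\[
\|\sfb_k[V_{k\pm1}]\|_2^2\le\|\sfb_k[V_k]\|_2^2+3\lambda_k^2E_k/k\le4\lambda_k^2E_k .
\]
Together with \eqref{weights}, this bounds the bracket by $(6+4m)\lambda_k^2E_k/k$. Hence $\sum w_{k+1}\|\mathsf e_{k+1}\|_2^2\le(11+4m)\cS$, and the Cauchy--Schwarz inequality in \eqref{2T} ends the proof.
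\end{proof}

The other terms of \eqref{energy} are handled as in \cite[Section 3]{BBJS}.

\begin{proposition}\label{prop:energy}
Assume \eqref{H} and \eqref{weights}. Suppose that $K=G_k+\Div\psi_k+L_k$ for each $k\ge1$, with $L_k$ smooth and $\sqrt{r_k}\,\|\psi_k\|_2\le\sigma/8$. Then
\[
\frac{\dd\cE}{\dd t}\le-\sigma\cD+\sum_{k=1}^N\Lambda_kw_kE_k,\qquad\Lambda_k=C_0+\frac4\sigma\|G_k\|_\infty^2+\|(\Div L_k)_-\|_\infty+\frac{C_m\lambda_k^2}{\sigma k}.
\]
Here $C_0$ depends only on $d$, $\sigma$ and $K$, and $C_0=0$ if $\Div K=0$.
\end{proposition}

\begin{proof}
In the first integral of \eqref{energy}, the part $K_-$ contributes $-\frac12\int\Div K_-(x_1-x_2)f_k^2\le CE_k$. We may assume $q<\infty$, and write $K_+$ as a bounded field plus a field $S$ that is small in $L^q$. The H\"older and Sobolev inequalities in $x_1$ give $\|S(x_1-x_2)f_k\|_2^2\le C\|S\|_q^2(I_k+E_k)$. So the integral is at most $\frac\sigma8I_k+\frac{C_0}2E_k$. It vanishes if $\Div K=0$.

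Next, $\langle\nabla_{x_1}f_k,\sfb_k[G_k]\rangle\le\frac\sigma8I_k+\frac2\sigma\|G_k\|_\infty^2E_k$. An integration by parts in $x_{k+1}$ gives $\|\sfb_k[\Div\psi_k]\|_2\le\|\psi_k\|_2\sqrt{I_{k+1}}$, so that
\[
\sum_{k<N}w_k\big|\langle\nabla_{x_1}f_k,\sfb_k[\Div\psi_k]\rangle\big|\le\frac\sigma8\sum_{k<N}\sqrt{w_kI_k\,w_{k+1}I_{k+1}}\le\frac\sigma8\cD .
\]
Lemma \ref{lem:cancel} and Young's inequality handle $L_k$ at the cost of another $\frac\sigma8\cD$. Multiplying \eqref{energy} by $2w_k$ and summing gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}: exponential bounds}

We need two more tools. The first, proved in Appendix \ref{app:nash}, bounds the dissipation from below.

\begin{theorem}\label{th:nash}
Let $R\ge10^{d/2}$ and let $f_N\in H^1(\T^{dN})$ be a symmetric probability density. Then
\begin{equation}\label{nash1}
R^{4/d}E_k\le I_k+R^{4/d}(R^2/2)^k,\qquad1\le k\le N.
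\end{equation}
Moreover, let $w_k=kR^{-2k}$ and $y=\log\cE$. If $y\ge2$, then $\cD\ge R^{4/d}\,\Phi_N(y)\,\cE$, where
\[
\Phi_N(y)=\max\Big\{y,\ \frac y2\,e^{y/(dN)},\ \frac18\min\Big(e^{y/8},\ y\,(N/y)^{\frac2{d+4}}\Big)\Big\}.
\]
\end{theorem}

With the first two entries of the maximum alone, forgetting the initial data would take a time of order $\log N$. The third entry, which comes from exchangeability, removes this logarithm. Indeed, using it on $[2,N]$ and the second entry beyond $N$, we find
\begin{equation}\label{osgood}
\int_2^\infty\frac{\dd y}{\Phi_N(y)}\le64+4(d+4)+2d=80+6d\qquad\text{for every }N.
\end{equation}

The second tool is proved in Appendix \ref{app:split}.

\begin{lemma}\label{lem:split}
Assume \eqref{H} and let $\eta>0$. There is $\ell_0\in(0,1]$ such that, for $0<\ell\le\ell_0$, we can write $K=G+\Div\psi+L$ with $L$ smooth and
\[
\|G\|_\infty\le\eta\ell^{-1},\qquad\|\psi\|_2\le\eta\ell^{d/2},\qquad\Div L\ge-\eta\ell^{-2}.
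\]
Set $A(\ell)=\ell\|L\|_\infty+\ell^{1-d/2}\|L\|_2$. In case (i) of Theorem \ref{th:2} we can arrange that $A(\ell)\le C_\eta$. If $K\in H^{-\theta}$ with $0\le\theta<1$, we can arrange that $A(\ell)^2\le C_\eta\,\ell^2\,(\ell^{-d/2})^{\frac{d+2\theta}{1-\theta}}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:1}]
Take $w_k=kR^{-2k}$. Then $\cE=\cE_R$, $r_k\le R^2$, and \eqref{weights} holds with $m=1$. For every $k$ we use the decomposition of Lemma \ref{lem:split} with $\eta=\sigma/8$ and $\ell=R^{-2/d}$. Write $A=A(\ell)$. Then $\lambda_k\le2AR^{2/d}$ and, if $R_*$ is large enough,
\[
\Lambda_k\le C_0+\frac{3\sigma}{16}R^{4/d}+\frac{CA^2R^{4/d}}{\sigma k}\le\sigma R^{4/d}\Big(\frac12+\frac{CA^2}{\sigma^2k}\Big).
\]
By \eqref{nash1}, $R^{4/d}\sum w_kE_k\le\cD+2R^{4/d}$. Proposition \ref{prop:energy} therefore yields
\[
\frac{\dd\cE}{\dd t}\le-\frac\sigma2\cD+\sigma R^{4/d}\big(1+CA^2\sigma^{-2}\cE\big).
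\]
Let $y=\log\cE$ and $y_R=4(1+CA^2\sigma^{-2})$. Since $\Phi_N(y)\ge y$, Theorem \ref{th:nash} gives
\[
\frac{\dd y}{\dd t}\le-\frac\sigma4R^{4/d}\,\Phi_N(y)\qquad\text{whenever }y\ge y_R .
\]
This proves \eqref{propagation} with $C_R=e^{y_R}$. By \eqref{osgood}, it also proves \eqref{creation} with $c_d=4(80+6d)$.

Now let $\Div K=0$ and $R>1$. Denote by $p_\tau$ the kernel of $e^{\tau\Delta}$ on $\T^d$. We take $G_k=0$ and $L_k=p_{\tau_0}\star K$, with $\tau_0$ so small that $K-L_k=\Div\psi$ and $\|\psi\|_2\le\sigma/(8R)$. Proposition \ref{prop:energy} then reads $\frac{\dd\cE}{\dd t}\le-\sigma\cD+C\cE$, with $C$ depending on $R$. Choose $\tau$ so large that $p_\tau(0)\le R$. Inequality \eqref{jensen} below gives $\cE e^{-\tau\cD/\cE}\le1/(R-1)$. Hence $\cE$ is nonincreasing whenever it exceeds $e^{C\tau/\sigma}/(R-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:2}: super-exponential data}

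In case (i), $A(\ell)$ is bounded, so the constant $C_R$ found above can be taken independent of $R\ge R_*$. The last assertion of the theorem is then \eqref{creation} with $R=\max(R_*,(c_d/\sigma t)^{d/4})$.

To prove \eqref{super}, take $w_k=kR^{-2k}(k!)^{-2\beta}$. Then $\cE=\cE_{R,\beta}$, $r_k\le4^\beta R^2k^{2\beta}$, and \eqref{weights} holds with $m$ depending on $\beta$. Set $\ell_k=\min(\ell_0,(Rk^\beta)^{-2/d})$. When $k$ is a power of $2$, let $(G_k,\psi_k,L_k)$ be given by Lemma \ref{lem:split} at scale $\ell_k$. Between consecutive powers of $2$, interpolate linearly in $k$. With $C_\beta$ depending only on $\beta$, we obtain
\[
\sqrt{r_k}\,\|\psi_k\|_2+\ell_k\|G_k\|_\infty+\ell_k^2\|(\Div L_k)_-\|_\infty\le C_\beta\eta,\qquad\ell_k\lambda_k\le C_\beta\max_{k/2\le2^j\le2k}A(\ell_{2^j}).
\]
In both cases (i) and (ii), it follows that $\lambda_k^2/k=o(\ell_k^{-2})$ as $k\to\infty$.

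Let $R_k=R(k/e)^\beta$, so that $\ell_k^{-2}=e^{4\beta/d}R_k^{4/d}$ for large $k$. If $\eta$ is small enough, then Proposition \ref{prop:energy} applies, and $\Lambda_k+1\le\sigma R_k^{4/d}$ for all large $k$. Since $w_kR_k^{2k}\le k$, inequality \eqref{nash1} with radius $R_k$ gives, for large $k$,
\[
(\Lambda_k+1)w_kE_k\le\sigma w_kI_k+\sigma R_k^{4/d}\,k\,2^{-k}.
\]
For the finitely many remaining $k$, inequality \eqref{nash1} with a large fixed radius gives $(\Lambda_k+1)w_kE_k\le\sigma w_kI_k+C$. Summing over $k$ yields
\[
\frac{\dd\cE}{\dd t}\le-\sum_{k=1}^Nw_kE_k+C\le-\cE+C,
\]
and \eqref{super} follows.\qed

\section{Failure of the uniform estimates}\label{sec:fail}

We prove Theorem \ref{th:3} for $d=2$. For $d\ge3$, let the kernel act only on the first two coordinates, and take data that are uniform in the others.

A divergence-free field of size $|x|^{-1-\mu}$ can drive a particle to a point in spite of the noise. The arrival time is random, however, and to concentrate a marginal several particles must arrive together. We synchronize them by a tournament. In each round the winner of a match passes its error on to the loser, which is then discarded. This transfer of entropy is in the spirit of the algorithmic cooling of Schulman and Vazirani \cite{SV}.

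\subsection*{Step 1: the tournament}
Fix
\[
0<\mu<2,\qquad a>1/\mu,\qquad0<4b<\min(1,\mu-1/a).
\]
Constants in this section depend only on these parameters, and so does the number $\gamma\in(0,1)$ chosen in Step 4. For $n\ge1$, let
\[
M=2+3\cdot2^n\le N,\qquad r_0=N^{-a},\qquad s_j=(1+\gamma)^j\log(1/r_0).
\]
We let $N\to\infty$, with $n$ possibly depending on $N$, in such a way that $M^3r_0^{1/2}\to0$.

Number the particles from $0$ to $N-1$. Particle $0$ is the \emph{origin}, particle $1$ is the \emph{clock}, and particles $2,\dots,M-1$ are the \emph{players}. The players are labelled by three copies of $\{0,1\}^n$. Let $P_j$ be the set of players whose first $j-1$ letters are $0$. In round $j\le n$, two members of $P_j$ are opponents if they lie in the same copy and differ only in the $j$th letter. The winner is the one in $P_{j+1}$, so $P_{n+1}$ consists of three champions.

Set $c_0=0$ and $c_1=1$. For a player, set $c_i=2$ or $3$ according to the parity of its word, so that opponents have different values. Let $j(i)$ be the round that $i$ loses, with $j(i)=n$ for the clock and the champions.

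\subsection*{Step 2: the fields}
Let $\nabla^\perp=(\partial_2,-\partial_1)$. Given a traceless $2\times2$ matrix $A$ and $\kappa\ne0$, fix $\Psi\in C^\infty(\R^2\setminus\{0\})$, homogeneous of degree $-\mu$, such that $D\nabla^\perp\Psi(\kappa e_1)=A$. This is possible because the three second derivatives of $|y_1|^{-\mu}g(y_2/y_1)$ at $\kappa e_1$ are nonzero multiples of $g(0)$, $g'(0)$ and $g''(0)$.

For an interval $J$, let $\chi_J$ equal $1$ on $J$ and $0$ at distance at least $1$ from $J$, with derivatives bounded independently of $J$. Define
\[
U[A,\kappa,J](y)=\nabla^\perp\Big(\chi_J\big(\log(|\kappa|/|y|)\big)\,\Psi(y)\Big).
\]
For $r=e^{-s}$, Euler's identity gives
\begin{equation}\label{ray}
U[A,\kappa,J](\kappa re_1)=-\frac{r^{-1-\mu}}{1+\mu}\,\diag\Big(\chi_J(s),\ \chi_J(s)+\frac{\chi_J'(s)}\mu\Big)\,\kappa Ae_1 .
\end{equation}

The field $K_{ik}$ exerted by $k$ on $i$ is a sum of terms of two kinds. First, for $1\le i<M$, the field $K_{i0}$ contains the \emph{funnel}
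\[
U\big[F,c_i,[s_0-1,s_{j(i)+1}+3]\big],\qquad F=(1+\mu)\diag(1,-1).
\]
The terms of the second kind are built from the matrix
\[
\mathsf M=\left(\begin{array}{cc|cc}0&1&0&0\\0&0&1&0\\\hline-8&-12&-6&0\\0&8&0&6\end{array}\right).
\]
Its four blocks are traceless. Its first three rows do not involve the last coordinate, and the corresponding $3\times3$ matrix has characteristic polynomial $(z+2)^3$. We assign the first two coordinates to the winner of a match and the last two to the loser.

Let $i\in P_j$ have opponent $i'$. Let $Q$ and $Q'$ be the diagonal and off-diagonal blocks of $\mathsf M$ in the rows of $i$. Choose traceless matrices such that
\begin{equation}\label{gate}
A_{i'}=-Q',\qquad A_0+A_1=Q+Q'-F,\qquad\sum_{k\in\{0,1,i'\}}(c_i-c_k)A_ke_1=0 .
\end{equation}
Given the first two conditions, the third only prescribes $A_1e_1$, so a solution exists. For $k\in\{0,1,i'\}$ we add to $K_{ik}$ the \emph{gate}
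\[
U\big[A_k,c_i-c_k,[s_{j-1}+2,s_j-2]\big].
\]
There are no other terms; in particular $K_{0k}=0$. Only a fixed finite set of pairs $(A,\kappa)$ is used.

By \eqref{ray} and \eqref{gate}, the three gates cancel at every configuration $(c_ire_1)_i$. Thus, wherever the funnels are not cut off,
\begin{equation}\label{nominal}
\sum_kK_{ik}\big((c_i-c_k)re_1\big)=-c_i\,r^{-1-\mu}e_1 .
\end{equation}

\subsection*{Step 3: the kernel and the data}
For $i<M$, let
\[
z_i=\Big(\frac{2^{c_i}}{100}+r_0^{1/2}(i+2Mi^2)\Big)e_2,\qquad K^N(x)=\sum_{i\ne k}K_{ik}(x-z_i+z_k).
\]
For $i\ne k$, the integer $(i-k)+2M(i^2-k^2)$ determines $(i,k)$. The points $z_i-z_k$ are therefore $r_0^{1/2}$-separated, while each $K_{ik}$ is supported in a ball of radius $Cr_0$. The field $K^N$ is smooth and divergence-free. Its support lies at distance between $r_0^{1/2}/2$ and $3M^3r_0^{1/2}$ from the finite set
\[
\Sigma=\big\{(2^c-2^{c'})e_2/100:\ c\ne c'\text{ in }\{0,1,2,3\}\big\}.
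\]
The stream function of $K_{ik}$ is $O(|y|^{-\mu})$ and its gradient is $O(|y|^{-1-\mu})$. We decompose it dyadically in $|y|$ and interpolate between $L^q$ and $W^{1,q}$. This gives
\begin{equation}\label{normK}
\|K^N\|_{W^{-\theta,q}}\le C_{\theta,q}\,M^2\,r_0^{\theta+2/q-1-\mu}\qquad\text{if }\theta+2/q>1+\mu .
\end{equation}
We set $K=\sum K^N$ along a sequence of values of $N$ so sparse that the above ranges of distances are disjoint and the relevant norms \eqref{normK} are summable. Then $K$ is smooth outside $\Sigma$. For $N$ outside the sequence we take $f_N^0=1$.

For $N$ in the sequence, start the particles independently. For $i<M$, particle $i$ is uniform in the disc of center $z_i+c_ir_0e_1$ and radius $r_0^{1+2b}$. The others are uniform in the disc of center $0.16\,e_2$ and radius $10^{-3}$. Let $g_N$ be the symmetrization of this law. Since $N(N-1)\cdots(N-k+1)\ge(N/e)^k$, we have $g_{k,N}\le e^kg_{1,N}^{\otimes k}$, and hence
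\begin{equation}\label{data}
\|g_{k,N}\|_2\le\big(C+CMN^{a(1+2b)-1}\big)^k .
\end{equation}
We take $f_N^0=1-\varpi+\varpi g_N$, where $\varpi\in(0,1]$ is chosen in Step 5.

Let $Y_i=(X_i-z_i)-(X_0-z_0)$. Suppose that $|Y_i|\le10r_0$ for $i<M$, and that particle $0$ and the particles $i\ge M$ have moved by less than $10^{-3}$. Then these last particles have no drift, and \eqref{system} reduces to
\begin{equation}\label{reduced}
\dd Y_i=\frac1N\sum_{k<M}K_{ik}(Y_i-Y_k)\dd t+\sqrt{2\sigma}\dd(B_i-B_0),\qquad i<M.
\end{equation}
The bounds of the next step keep the system in this regime.

\subsection*{Step 4: the dynamics}
Choose $\alpha<1/2$ with $\alpha(2+\mu-1/a)>1+2b$. With probability at least $1/2$, all the $B_i$ have $\alpha$-H\"older seminorm at most $C\sqrt{\log N}$ on $[0,1]$. We work on this event. For large $N$ and every $r\le2r_0$, the oscillation of $\sqrt{2\sigma}B_i$ on any subinterval of $[0,1]$ of length at most $Nr^{2+\mu}$ is then at most $r^{1+2b}$.

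We divide time into \emph{steps}. At the start of a step, let $r=e^{-s}$ be the first coordinate of $Y_1$, and let $\zeta_i=Y_i/r-c_ie_1$. The step lasts a time
\[
\vartheta Nr^{2+\mu},\qquad\vartheta=\frac{1-e^{-2-\mu}}{2+\mu}<\frac12 .
\]
Let $t_0=0$, and for $j\ge1$ let $t_j$ be the start of the first step with $s\ge s_j$. We stop at the end of the step that starts at $t_n$. The losers of a round $j<n$ \emph{retire} at time $t_{j+1}$. A particle $i<M$ that has not retired is \emph{live}.

We claim that each step multiplies $r$ by $e^{-1}(1+O(r^{2b}))$, and that at the start of each step
\begin{equation}\label{boot}
|\zeta_i|\le r^b\qquad\text{for all live }i.
\end{equation}
Initially $|\zeta_i|\le Cr^{2b}$. We argue by induction on the steps.

\emph{Retired players.} A loser $i$ of round $j$ retires at a scale $r\asymp e^{-s_{j+1}}$, with $|Y_i|\le4r$. Because of the cutoffs, its drift is bounded everywhere by $Cr^{-1-\mu}/N$. The subsequent steps last at most $Nr^{2+\mu}$ in total, so $|Y_i|\le Ce^{-s_{j+1}}$ from then on. Now $i$ acts on another particle $k$ only through gates of rounds $1,\dots,j$, and these vanish for $|Y_k-Y_i|\le e^{-s_j}$. Since $s_{j+1}-s_j\ge\gamma s_0\to\infty$, retired players do not act on live ones.

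\emph{One step.} Rescale space by $r$ and time by $Nr^{2+\mu}$. By \eqref{nominal}, the noiseless system of live particles has the solution $c_i\varrho e_1$, where $\varrho'=-\varrho^{-1-\mu}$, $\varrho(0)=1$ and $\varrho(\vartheta)=e^{-1}$. Near this solution each equation has a bounded number of nonzero terms, which are bounded in $C^2$. The rescaled noise is $O(r^{2b})$.

We apply Taylor's formula and Gr\"onwall's lemma in the maximum norm, using \eqref{boot}. They show that the live particles stay within $O(r^b)$ of this solution. They also show that their final deviations, divided by $e^{-1}$, are given up to $O(r^{2b})$ by the linearized flow. In the time variable $\log(1/\varrho)\in[0,1]$, this flow has bounded coefficients. It reads
\[
\dot\zeta_1=(\mathrm{Id}+F)\zeta_1
\]
for the clock. For a winner $i$ and a loser $i'$ whose gates are not cut off, \eqref{gate} shows that it reads
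\[
(\dot\zeta_i,\dot\zeta_{i'})=(\mathrm{Id}+\mathsf M)(\zeta_i,\zeta_{i'}).
\]
The first coordinate of $\zeta_1$ vanishes at the start of the step. The next scale is therefore $e^{-1}r(1+O(r^{2b}))$, and normalizing by it instead of $e^{-1}r$ changes each $\zeta_i$ by $O(r^{2b})$.

\emph{The clock.} A step changes $|\zeta_1|$ into at most $e^{-\mu}|\zeta_1|+Cr^{2b}$. Since $\mu>2b$, we have $|\zeta_1|\le Cr^{2b}$ throughout. The effect of $\zeta_1$ on the players can thus be included in the error $O(r^{2b})$.

\emph{The players.} Let $\omega_j=r^{-2b}\max_{i\in P_j}|\zeta_i|$. From time $t_{j-1}$ on, the members of $P_j$ are driven only by the origin, the clock and each other. As long as they are all live, each step thus multiplies $1+\omega_j$ by at most a constant $C_1\ge2$.

During all but a bounded number of the steps between $t_{j-1}$ and $t_j$, the gates of round $j$ are not cut off. In such a step the first three coordinates of $(\zeta_i,\zeta_{i'})$ are multiplied by a fixed matrix of spectral radius $e^{-1}$, up to $O(r^{2b})$. They include both coordinates of the winner. Since $2b<1/2$, we obtain
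\[
\omega_{j+1}(t_j)\le C_2\Big(1+e^{-(s_j-s_{j-1})/4}\,\omega_j(t_{j-1})\Big).
\]
The constants $C_1$ and $C_2$ do not depend on $\gamma$, $j$, $n$ or $N$, and we may assume $C_2\ge\omega_1(0)$. For large $N$ it follows that $\omega_j(t_{j-1})\le2C_2$ for every $j$.

Since $s_{j+1}-s_{j-1}\le3\gamma s_{j-1}$, at most $6\gamma s_{j-1}$ steps elapse between $t_{j-1}$ and the moment when the losers of round $j$ retire or the process stops. Fix $\gamma$ so that $6\gamma\log C_1\le b/2$. During these steps,
\[
\omega_j\le(1+2C_2)\,e^{bs_{j-1}/2}\le r^{-b}.
\]
This covers every live player, so \eqref{boot} holds at the next step and the induction is complete.

\subsection*{Step 5: conclusion}
Let $\Omega\subset\T^{10}$ be the set of positions of the origin, the clock and the three champions for which $|Y_i|<5e^{-s_n}$. Its measure is at most $Ce^{-8s_n}$. These five particles lie in $\Omega$ during the last step, which ends before time $1$ and lasts at least $ce^{-(2+\mu)s_n}$.

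Until then, all differences $X_i-X_k$ stay in a compact set on which $K$ is smooth. For fixed noise and initial positions, the trajectories of the mollified system thus converge uniformly to the ones just described. By Fatou's lemma, and by linearity and symmetry of \eqref{liouville}, every solution satisfies
\[
\int_0^1\!\!\int_\Omega f_{5,N}\ge c\,\varpi N^{-5}e^{-(2+\mu)s_n}.
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{lower}
\|f_{5,N}\|_{L^\infty((0,1),L^2)}\ge c\,\varpi N^{-5}e^{(2-\mu)s_n}=c\,\varpi\,N^{(2-\mu)a(1+\gamma)^n-5}.
\end{equation}

\emph{Proof of (a).} Take $1<\mu<2/q$, then $1/\mu<a<1$, then $b$ so small that $a(1+2b)\le1$. Let $\varpi=1$, and fix $n$ so large that the exponent in \eqref{lower} is positive. Since $M$ is fixed, \eqref{normK} gives $K\in W^{-1,q}$, and \eqref{data} gives $\|f^0_{k,N}\|_2\le R^k$.

\emph{Proof of (b).} Take $\mu<\min(1,\theta+2/q-1)$ and $N=M$, with $n\to\infty$. Choose $a>\max(6,1/\mu)$ so large that the bound \eqref{normK} tends to zero both for $W^{-\theta,q}$ and for $H^{-1}$. Let
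\[
\beta>\frac{2a}{\log_2(1+\gamma)},\qquad\varpi=\exp\big(-\beta N^{2a/\beta}\big).
\]
For large $N$, \eqref{data} gives $\|g_{k,N}\|_2\le N^{2ak}\le k^{\beta k}/\varpi$. Hence $\|f^0_{k,N}\|_2\le2k^{\beta k}$. Finally $(1+\gamma)^n\ge cN^{\log_2(1+\gamma)}$, so the right side of \eqref{lower} tends to infinity.\qed

\appendix

\section{Nash inequality for symmetric densities: proof of Theorem \ref{th:nash}}\label{app:nash}

In the spirit of Nash \cite{Na}, we compare $f_k$ with a smoothed version of itself. Given $\tau>0$, a tilde denotes the quantities associated with the symmetric density $p_{\tau/2}^{\otimes N}\star f_N$. Since $0<p_\tau\le p_\tau(0)$,
\[
\tilde E_k=\sum_{\xi\in\Z^{dk}}e^{-4\pi^2\tau|\xi|^2}|\hat f_k(\xi)|^2=\langle f_k,p_\tau^{\otimes k}\star f_k\rangle\le p_\tau(0)^k .
\]
Jensen's inequality gives $\tilde E_k\ge E_ke^{-\tau kI_k/E_k}$. With $w_k=kR^{-2k}$ and any $R>0$, it also gives
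\begin{equation}\label{jensen}
\cE\,e^{-\tau\cD/\cE}\le\tilde\cE\le\sum_{k=1}^N\big(p_\tau(0)/R^2\big)^k .
\end{equation}
Moreover $\tilde\cD/\tilde\cE\le\cD/\cE$, because $\log\tilde\cE$ is a convex function of $\tau$ with derivative $-\tilde\cD/\tilde\cE$.

Now let $R\ge10^{d/2}$ and $\tau=uR^{-4/d}$, with $0<u\le1$. Then
\begin{equation}\label{heat}
p_\tau(0)\le\big(1+(4\pi\tau)^{-1/2}\big)^d\le\big(\tfrac1{10}+(4\pi)^{-1/2}\big)^d\,\tau^{-d/2}\le\frac{u^{-d/2}R^2}{2e}.
\end{equation}
Take $u=1$. If $E_k\ge(R^2/2)^k$, then $e^{-\tau kI_k/E_k}\le e^{-k}$, that is, $E_k\le\tau I_k$. This proves \eqref{nash1}.

Set $h=R^{-4/d}\cD/\cE$. By \eqref{jensen} and \eqref{heat}, $e^{y-uh}\le\tilde\cE\le u^{-dN/2}$. The choices $u=1$ and $u=e^{-y/(dN)}$ give $h\ge y$ and $h\ge\frac y2e^{y/(dN)}$.

For the third bound, choose $u=y/(2h)$, so that $Z:=\tilde\cE\ge e^{y/2}$. Set
\[
a_k=R^{-2k}\tilde E_k,\qquad\delta=u^{-d/2}/N .
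\]
We first show that the sequence $(\tilde E_k)$ is almost log-convex. Let $X$ and $X'$ be independent with law $f_N$. The variables $\xi_i=p_\tau(X_i-X_i')$ are exchangeable, and $\tilde E_k=\EE[\xi_1\cdots\xi_k]$, with $\tilde E_0=1$. Under the probability measure proportional to $\xi_1\cdots\xi_i$, the variables $\xi_{i+1},\dots,\xi_N$ are still exchangeable. Their mean is $q_i:=\tilde E_{i+1}/\tilde E_i$, and \eqref{cov} gives
\[
q_iq_{i+1}\ge q_i^2-\frac{p_\tau(0)\,q_i}{N-i-1}.
\]
Hence $q_{i+1}\ge q_i-\delta R^2$ whenever $i+1\le N/2$.

Suppose that $4k\delta\le1$, which implies $2k\le N/2$, and that $a_k\ge1$. Some $j<k$ has $q_j\ge R^2a_k^{1/k}$. For $k\le i<2k$ it follows that
\[
q_i\ge R^2\big(a_k^{1/k}-2k\delta\big)\ge R^2a_k^{1/k}e^{-4k\delta}.
\]
Multiplying these bounds gives $Z\ge a_{2k}\ge a_k^2e^{-4\delta k^2}$. Therefore
\begin{equation}\label{ak}
a_k\le\sqrt Z\,e^{2\delta k^2}\qquad\text{whenever }4k\delta\le1,
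\end{equation}
the case $a_k<1$ being trivial.

Next we apply \eqref{nash1} to the smoothed density. Since $h\ge y\ge2$,
\[
\sum_kka_k\le R^{-4/d}\tilde\cD+2\le hZ+2\le2hZ,
\]
and so $\sum_{k\le4h}a_k\ge Z/2$. If $16h\delta\le1$, then \eqref{ak} gives $Z/2\le4h\sqrt Z\,e^{32\delta h^2}$, whence
\[
y/2\le\log Z\le2\log(8h)+64\,\delta h^2 .
\]
Thus either $8h\ge e^{y/8}$ or $\delta h^2\ge y/256$. The second alternative also holds if $16h\delta>1$, because $h\ge y$. By the definitions of $\delta$ and $u$, it reads
\[
(h/y)^{2+d/2}\ge2^{-8-d/2}\,N/y .
\]
As $d\ge2$, this implies $8h\ge y(N/y)^{2/(d+4)}$.\qed

\section{Decomposition of the kernel: proof of Lemma \ref{lem:split}}\label{app:split}

For $0<\tau\le1$ and $\frac{2d}{d+2}<m\le2$, integrating the heat equation in time and using Young's inequality gives
\begin{equation}\label{smooth}
H-p_\tau\star H=\Div\psi,\qquad\|\psi\|_2\le C\sqrt\tau^{\,1+d/2-d/m}\,\|H\|_m .
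\end{equation}
Call a field $J$ \emph{negligible} if, as $\ell\to0$, it can be written as $G+\Div\psi$ with $\|G\|_\infty=o(\ell^{-1})$ and $\|\psi\|_2=o(\ell^{d/2})$. Taking $\ell=\sqrt\tau$ shows that such a field satisfies $\|\Div p_\tau\star J\|_\infty=o(1/\tau)$.

Every $J\in L^d$ is negligible. Indeed, fix $\kappa>0$ and let $H=J\mathbf 1_{|J|>\kappa/\ell}$. Then $\|H\|_2^2\le(\ell/\kappa)^{d-2}\|H\|_d^d=o(\ell^{d-2})$. The field $G=J-H+p_{\ell^2}\star H$ is bounded by $(\kappa+o(1))/\ell$, and \eqref{smooth} with $m=2$ handles the remainder. Since $\kappa$ is arbitrary, the claim follows.

Every $J=c+\Div\phi$ in $W^{-\frac2{d+2},d+2}$ is negligible as well. Here we use the real interpolation identity
\[
W^{\frac d{d+2},d+2}(\T^d)=\big(L^2(\T^d),W^{1,\infty}(\T^d)\big)_{\frac d{d+2},\,d+2},
\]
which is derived in \cite[Appendix B]{BBJS} from results of Cohen and Curc\u a. The second index is finite, so $\phi=\psi+\phi'$ with $\|\psi\|_2+t\|\phi'\|_{W^{1,\infty}}=o(t^{d/(d+2)})$ as $t\to0$. It suffices to take $t=\ell^{(d+2)/2}$.

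In the general case, $K_+$ is negligible and we take $L=p_\tau\star K_-$. Then $\Div L\ge-C$. The field $K_--L$ has zero mean and tends to $0$ in $H^{-1}$ as $\tau\to0$, so a small $\tau$, depending on $\ell$, gives the decomposition.

If $K\in H^{-\theta}$, then $K_-\in H^{-\theta}$, and we can take $\sqrt\tau^{\,1-\theta}=c\,\eta\,\ell^{d/2}$. The bound on $A(\ell)$ follows from $\|L\|_2\le C\sqrt\tau^{\,-\theta}$, from $\|L\|_\infty\le C\sqrt\tau^{\,-\theta-d/2}$, and from $d\ge2$.

Finally, let $K=J+K'$ with $J$ negligible and $K'\in L^{d,\infty}$. Fix $m\in(\frac{2d}{d+2},2)$, and set $H_h=K'\mathbf 1_{|K'|>h}$. Then
\[
\|H_h\|_1\le Ch^{1-d},\qquad\|H_h\|_m\le Ch^{1-d/m}.
\]
Let $\tau=(\kappa\ell)^2$ and $h=\eta/(8\ell)$. By \eqref{smooth}, $K'-p_\tau\star K'$ is the sum of a field bounded by $2h$ and of a field $\Div\psi$ with $\|\psi\|_2\le C_\eta\kappa^{1+d/2-d/m}\ell^{d/2}$. We fix $\kappa\le1$ so that this is at most $\eta\ell^{d/2}/2$. Since $K'-K_-=K_+-J$ is negligible, we have $\Div p_\tau\star K'\ge-o(\ell^{-2})$.

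Now take $L=p_\tau\star H_{h'}$, with $h'=c\,\eta\kappa/\ell$ and $c$ small. The field $p_\tau\star K'-L$ is bounded by $h'\le\eta/(4\ell)$, and we include it in $G$. Its divergence is bounded by $Ch'/\sqrt\tau\le\eta/(2\ell^2)$, so $\Div L\ge-\eta\ell^{-2}$ for small $\ell$. Since $\|H_{h'}\|_1\le C_\eta\ell^{d-1}$, Young's inequality gives $\|L\|_\infty\le C_\eta\ell^{-1}$ and $\|L\|_2\le C_\eta\ell^{d/2-1}$. Thus $A(\ell)\le C_\eta$.\qed

\begin{thebibliography}{99}

\bibitem{Al} D.~J. Aldous, \emph{Exchangeability and related topics}, \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIII, Lecture Notes in Math. 1117, Springer, 1985.

\bibitem{BBJS} A. B\'ejar-L\'opez, A. Blaustein, P.-E. Jabin and J. Soler, \emph{Longtime and chaotic dynamics in microscopic systems with singular interactions}, arXiv:2411.08614.

\bibitem{BJS} D. Bresch, P.-E. Jabin and J. Soler, \emph{A new approach to the mean-field limit of Vlasov--Fokker--Planck equations}, Anal. PDE 18 (2025), 1037--1064.

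\bibitem{CRT} N. Cazacu, A. Richard and M. Toma\v sevi\'c, \emph{Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates}, arXiv:2610.15852.

\bibitem{DJ} M. Duerinckx and P.-E. Jabin, \emph{Correlation estimates for Brownian particles with singular interactions}, arXiv:2510.01507.

\bibitem{GLM} A. Guillin, P. Le Bris and P. Monmarch\'e, \emph{Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems}, J. Eur. Math. Soc. 27 (2025).

\bibitem{HR} E. Hess-Childs and K. Rowan, \emph{Higher-order propagation of chaos in $L^2$ for interacting diffusions}, Probab. Math. Phys. 6 (2025).

\bibitem{JW} P.-E. Jabin and Z. Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. 214 (2018), 523--591.

\bibitem{Ki} D. Kinzebulatov, \emph{Heat kernel bounds for singular attractive interactions under the mean-field limit}, arXiv:2612.42970.

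\bibitem{La} D. Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. 4 (2023), 377--432.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{SV} L.~J. Schulman and U.~V. Vazirani, \emph{Molecular scale heat engines and scalable quantum computation}, Proc. 31st ACM Symposium on Theory of Computing (1999), 322--329.

\bibitem{Se} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{Wa} S. Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161.

\end{thebibliography}

\end{document}
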